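# Islands and Page Curves in a Backreacted de Sitter Multiverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the island formula for inflating regions of a two-dimensional de Sitter multiverse, in Jackiw–Teitelboim gravity coupled to a holographic CFT. The backreaction is kept exactly, the black holes may have different sizes and temperatures, and we minimize over all islands and all OPE channels. For symmetric regions in the thermal solution, we obtain the Page curve at every temperature from the Gibbons–Hawking temperature to the end of semiclassical evaporation. Its plateau is independent of temperature, and the previously proposed island that shrinks onto the apparent horizon never dominates. For unequal regions and black holes at strong backreaction, we derive a closed formula accurate up to logarithmic terms. It contains a phase in which an island runs from an event horizon to an apparent horizon, and it determines the mutual information between the universes.

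## 1 Introduction

De Sitter (dS) space can nucleate black holes of nearly maximal size [1]. When several of them form and evaporate, space may break into separate inflating universes [2]. It is natural to ask how these universes are entangled, and which parts of the black hole interiors each of them encodes.

Jackiw–Teitelboim (JT) gravity with a positive cosmological constant [3] gives a tractable model of this question. The entropy of a non-gravitating region $R$ is given by the island formula [4],

$$
S(R)=\min\,\operatorname{ext}_I\Big[\sum_{p\in\partial I}\frac{\phi(p)}{4G_N}+S_{\rm mat}(R\cup I)\Big],\tag{1.1}
$$

where $\phi$ is the dilaton.

For one black hole and matter in the vacuum, the island was found in [5,6]. It was extended to the $n$-fold cover of dS$_2$ in [8,9], where the extremization was done for small backreaction. Balasubramanian, Kar and Ugajin (BKU) constructed the thermally backreacted geometry and studied its entanglement with an auxiliary universe [7]. Jiang and Piao, neglecting backreaction, proposed that islands end inside the neighboring black holes, at points fixed by a mutual information estimate [11].

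The closest work is that of Baek and Choi [10], who applied (1.1) to inflating regions of the BKU geometry. They worked in one OPE channel, using three temperature limits and numerics in between. They found an island that approaches the apparent horizon as the temperature rises, and obtained a Page temperature from it. For $n$ identical black holes they argued heuristically that there are $n$ islands and that each universe ends up pure.

In this paper we carry out the full minimization in (1.1). There are three main results.

1. For the symmetric configurations of [8–10], the Page curve is (4.10), uniformly in the temperature and for every $n$. The dominant island ends at the event horizons. The high-temperature saddle of [10] has more entropy than the empty island.
2. For unequal intervals and unequal black holes, the entropy is (5.4). Here an island can have one end at an apparent horizon, and this produces a Page transition in temperature.
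3. At leading order, the mutual information across a black hole is at most twice its apparent horizon entropy, with equality for large intervals. A thermal remainder persists at the end of semiclassical evaporation.

The main tool is a lower bound on every saddle, obtained from the focusing argument of the maximin construction [12]. In our model the focusing inequality follows from an identity, so we do not have to assume it.

In Section 2, we fix conventions. In Section 3, we give the general time-symmetric solution and locate its horizons. In Section 4, we bound the saddles and derive the symmetric Page curve. In Section 5, we treat the general multiverse. Section 6 summarizes the results and their limitations.

## 2 JT gravity in de Sitter space

With unit de Sitter radius and $\phi=\phi_0+\Phi$, the bulk action is

$$
I=\frac{1}{16\pi G_N}\int d^2x\sqrt{-g}\,\big[\phi_0\mathcal R+\Phi(\mathcal R-2)\big]+I_{\rm CFT}.
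$$

The metric is

$$
ds^2=\frac{du\,dv}{\cos^2\tau},\qquad u=\theta+\tau,\quad v=\theta-\tau,\qquad |\tau|<\frac\pi2,\quad \theta\simeq\theta+2\pi n .
$$

We consider states that are symmetric under $\tau\to-\tau$. On the flat cylinder we write the null components of the stress tensor as $c\,k(u)^2/48\pi$ and $c\,k(v)^2/48\pi$, with $k$ periodic. On dS$_2$ the Weyl anomaly adds $c/48\pi$ to each. The trace anomaly shifts $\Phi$ by a constant, which we absorb into $\phi_0$.

**All entropies below are in units of $c/6$.** The area term of a point is then $\lambda+\Psi$, where

$$
\lambda=\frac{3\phi_0}{2cG_N},\qquad \Psi=\frac{3\Phi}{2cG_N}.
$$

We take $c\to\infty$ at fixed $cG_N$, and then take $\lambda$ large. With $\kappa=(k^2+1)/2$, the metric equations become

$$
\partial_u(\cos^2\tau\,\partial_u\Psi)=-\tfrac12\kappa(u)\cos^2\tau,\qquad 
\partial_u\partial_v\Psi=-\frac{\Psi}{2\cos^2\tau},\tag{2.1}
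$$

together with the first equation for $v$ in place of $u$.

## 3 Solutions with inhomogeneous backreaction

### 3.1 Backreacted dilaton

As in anti-de Sitter space [13], the dilaton equations can be integrated directly. For a smooth periodic function $F$, set

$$
\Psi=\frac{F(u)+F(v)}2+\frac{\tan\tau}{2}\int_v^uF .\tag{3.1}
$$

Differentiation gives the second equation in (2.1), and also

$$
\partial_u(\cos^2\tau\,\partial_u\Psi)=\tfrac12\cos^2\tau\,(F''+F)(u).
$$

Thus (3.1) is a solution exactly when

$$
F''+F=-\kappa .\tag{3.2}
$$

It has $\Psi=F$ and $\partial_\tau\Psi=0$ at $\tau=0$, so it is the general time-symmetric solution. Expanding near future infinity gives

$$
\Psi\cos\tau=g(\theta)+O\big((\tfrac\pi2-\tau)^2\big),\qquad g(\theta)=\frac12\int_{\theta-\pi/2}^{\theta+\pi/2}F .\tag{3.3}
$$

The intervals with $g>0$ are the inflating regions. We call their endpoints *corners*, and write $\mu=|g'|$ at a corner.

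### 3.2 Backreacted horizons

We choose a nonempty set of inflating regions to be *frozen*, meaning that gravity is switched off at their future boundary. Following [9], islands must be spacelike to every frozen boundary. Freezing a single region allows an island to cover the rest of the multiverse, as in [8].

Let $\theta_-<\theta_+$ be the facing corners of two consecutive frozen regions. The points between them that are available to an island form the *cell*

$$
u>\theta_-+\frac\pi2,\qquad v<\theta_+-\frac\pi2 .\tag{3.4}
$$

Its null boundaries are the event horizons.

The cell reaches the slice $\tau=0$. To see this, note that (3.2) implies $g''+g<0$, while

$$
\int_{\theta_-}^{\theta_+}(g''+g)\sin(\theta-\theta_-)\,d\theta=\mu_+\sin(\theta_+-\theta_-).
$$

These are compatible only if $\theta_+-\theta_->\pi$.

Next consider $F$ just outside the cell. Write $\tilde F(t)=F(\theta_+-\frac\pi2+t)$ for $0\le t\le\pi$, and define $\tilde\kappa$ in the same way. The unique solution of (3.2) with $g(\theta_+)=0$ and $g'(\theta_+)=\mu_+$ is

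$$
\tilde F(t)=-\mu_+\cos t+\frac12\int_0^\pi\tilde\kappa(t')\big[\sin t-|\sin(t-t')|\big]dt' .\tag{3.5}
$$

Since $|\sin(t-t')|\le\sin t+\sin t'$, we have $\tilde F(t)\ge\tilde F(0)$. Also $\tilde F'(0)=\frac12\int_0^\pi\tilde\kappa\,(1+\cos t')\,dt'>0$. The mirror statements hold at $\theta_-$. Therefore the minimum of $F$ on

$$
J=[\theta_--\tfrac\pi2,\ \theta_++\tfrac\pi2]
$$

is attained at a point $\theta_*$ strictly inside the cell. The point $(\tau,\theta)=(0,\theta_*)$ extremizes $\Psi$, and we call it the apparent horizon.

We assign an entropy $N$ to the cell and an entropy $E$ to each corner,

$$
N=\lambda+F(\theta_*),\qquad E=\lambda-\mu+\log2 .\tag{3.6}
$$

By (3.3), $\lambda-\mu$ is the late-time area of the event horizon. Setting $t=0$ in (3.5) gives

$$
E-N>\frac12\int_0^\pi\tilde\kappa(t)\sin t\,dt .\tag{3.7}
$$

Throughout we work in the following regime:

- **(i)** $F$ and its derivatives are $O(\lambda)$, and each $\mu$ is of order $\lambda$. The inflating regions then have angular width of order one.
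- **(ii)** $k^2\ge0$.
- **(iii)** $N\ge C\log\lambda$ in each cell, for a sufficiently large constant $C$.

Condition (iii) excludes only the final stage, when a fraction $O(\lambda^{-1}\log\lambda)$ of the black hole entropy remains. Constants in our estimates may depend on $n$ and on the assumed bounds. They do not depend on the island.

### 3.3 Thermal solution and evaporation

The BKU solution at temperature $T$ on the $n$-fold cover [7,10] is the case $F=a\cos\theta-\kappa$ with constant $\kappa$:

$$
\Psi=a\frac{\cos\theta}{\cos\tau}-\kappa(1+\tau\tan\tau),\qquad k^2=(2\pi T)^2-\frac1{n^2}.
$$

Its corners are at $\pm\theta_0$ modulo $2\pi$, where $a\cos\theta_0=\pi\kappa/2$ and $a\sin\theta_0=\mu$. The boundary condition of [7,10] holds $\mu=3\bar\phi/2cG_N$ fixed as $T$ varies. Thus $E$ is constant, while

$$
N(T)=\lambda-\kappa-\sqrt{\mu^2+\pi^2\kappa^2/4}\tag{3.8}
$$

decreases. As in [10], we regard increasing $T$ as adiabatic evaporation. It ends when $N=0$, which for $\mu\ll\lambda$ happens at

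$$
T_{\rm ev}\simeq\sqrt{\frac{\lambda}{(\pi+2)\pi^2}} .\tag{3.9}
$$

At any fixed ratio $\mu/\lambda\in(0,1)$, conditions (i)–(iii) hold from $T=1/(2\pi n)$ until just before this endpoint.

Unequal black holes, which were left open in [10], need no domain walls. For example, adding $\delta\cos(\theta/n+\gamma)$ to $F$, with $\delta/\lambda$ small, gives $n$ black holes whose entropies and local matter temperatures generically differ.

## 4 Entropy computation

### 4.1 The matter entropy

We take a holographic CFT in a heavy primary state, or in a conformal image of one. These states are pure, as is needed to equate the entropy of a region with that of its complement. They realize any positive periodic $k^2$. Indeed, $\psi''=k^2\psi/4$ then has two positive Floquet solutions, and the logarithm of their ratio is a coordinate in which the stress tensor is constant.

We use the following large-$c$ result, which rests on dominance of the Virasoro identity block [14,15]. A *channel* is a pairing of the endpoints of a region by arcs of the spatial circle that are mutually nested or disjoint. In each channel the entropy is a sum over arcs. An arc from $p_1$ on the left to $p_2$ on the right contributes

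$$
m=\log\frac{w(u_1,u_2)\,w(v_1,v_2)}{\cos\tau_1\cos\tau_2},\tag{4.1}
$$

up to cutoff terms. Here $w$ is antisymmetric, solves $\psi''=k^2\psi/4$ in each argument, and has $\partial_2w=1$ at coincident points. For constant $k$ and separation $\Delta$,

$$
w(\Delta)=\frac2k\sinh\frac{k\Delta}2 ,
$$

and the general case follows by conformal transformation. For constant $k$, (4.1) is precisely the expression used in [10].

For $z_2>z_1$, the differential equation and (ii) give

$$
w\ge z_2-z_1,\qquad \partial_2\log w\ge\frac1{z_2-z_1},\qquad \partial_1\partial_2\log w=\frac1{w^2}.\tag{4.2}
$$

The two inequalities follow from convexity of $w$. The identity follows from constancy of the Wronskian.

The region $R$ has at most one interval in each frozen region. Each interval contains the midpoint of its inflating region and has angular length of order one. For an endpoint $r$, let $d_r$ be the angular distance to the corner on its side. We place $r$ at $\cos\tau_r=\epsilon\,d_r$, which near the corner is a surface of constant dilaton, and send $\epsilon\to0$. After dropping the divergent constant, the Weyl factor at $r$ contributes

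$$
x_r=-\log d_r .
$$

For large intervals this is the Milne position of $r$, up to a constant. A different cutoff surface would shift all saddles equally. The cutoffs at island endpoints renormalize $\phi_0$.

Let $s$ denote the contribution (4.1) of an arc plus the area terms of its island endpoints. At large $c$, each channel is a separate saddle of the replica calculation. We therefore extremize in each channel and then minimize over channels and islands. Since an endpoint belongs to just one arc, each $s$ is separately stationary.

### 4.2 Entropy with islands

#### 4.2.1 The event horizon saddle

Near the corner $\theta_-$, use the coordinates $U=u-\theta_--\frac\pi2$ and $V=v-\theta_-+\frac\pi2$. The adjacent endpoint of $R$ is at $U=V=-d$, and points of the cell have $0<U<V$. Equation (3.3) gives

$$
\cos\tau=\sin\frac{V-U}2,\qquad \Psi\cos\tau=-\frac\mu2(U+V)+O(\lambda V^2).\tag{4.3}
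$$

Also $\log w=\log\Delta+O(\lambda\Delta^2)$ at small separation. Setting $U=de^{Y-Z}$ and $V=de^{Y+Z}$, we obtain

$$
s=\lambda-\mu\coth Z+\log\frac{2(\cosh Y+\cosh Z)}{\sinh Z}+\dots\tag{4.4}
$$

This is the vacuum functional of [5,6], with its saddle at $Y=0$, $\sinh Z=\mu$. The state enters only through $\mu$.

To control the omitted terms, put $e^Z=2\mu e^t$. For bounded $(Y,t)$, these terms and their first two derivatives are $O(\lambda^2d)$. If $d\le\lambda^{-4}$, then

$$
\mu(s-E)=e^{-t}\cosh Y-\tfrac12e^{-2t}+O(\lambda^{-1}),
$$

again with two derivatives. The critical point at $Y=t=0$ is nondegenerate, so it survives the corrections. Hence, **whenever $x_r\ge4\log\lambda$, there is a saddle just behind the event horizon with**

$$
s=E+O(\lambda^{-1}).\tag{4.5}
$$

#### 4.2.2 Focusing

At an island endpoint, $D=\cos^2\tau\,\partial_u$ is the affine derivative along a null ray. Using $\partial_u^2w=k^2w/4$ and $\partial_u^2\cos\tau=-\frac14\cos\tau$, we find

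$$
D^2e^m=\tfrac12\kappa\cos^4\tau\,e^m .
$$

This is the known saturation of the two-dimensional quantum null energy condition [16]. Equation (2.1) reads $D^2\Psi=-\frac12\kappa\cos^4\tau$, and therefore

$$
D^2s=-(Dm)^2\le0 .\tag{4.6}
$$

The same holds along $v$. Starting from a saddle, $s$ cannot increase when one endpoint moves along a null ray while remaining spacelike to its partner.

This is also true when both ends of an arc move outward along affinely parametrized null rays. If one end moves in $u$ and the other in $v$, the second derivative has no cross term. If both move in the same coordinate, the cross term is $2\dot z_1\dot z_2/w^2\le0$ by (4.2).

These moves serve only to bound the function $s$. The displaced points need not define an admissible island.

#### 4.2.3 Lower bounds on all saddles

Any island endpoint can be moved outward along a null ray to $\tau=0$. The right end of an arc lands at $\theta'=\max(u,v)$, and the left end lands at $\theta'=\min(u,v)$. By (3.4) and $|u-v|<\pi$, the landing point lies in $J$. Its area term is thus at least $N$.

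A stationary arc with an island endpoint belongs to one of three types. In the first two, we take $r\in\partial R$ on the left and the island endpoint $p$ on the right. The opposite order follows by reflection.

**Type A: $u_p-u_r\le\lambda^{-4}$.** By (3.4), $r$ is adjacent to the cell containing $p$, and $U+d\le\lambda^{-4}$. Slide $p$ at fixed $U$ to $V=\lambda^{-2}$. There (4.3) gives $\Psi=-\mu+O(\lambda^{-1})$. By (4.2), the matter term is at least

$$
\log\frac{2(U+d)(V+d)}{(V-U)\,d}\ge\log2 .
$$

Consequently

$$
s\ge E_r-O(\lambda^{-1}),\tag{4.7}
$$

where $E_r$ is the entropy of the corner adjacent to $r$.

**Type B: $u_p-u_r>\lambda^{-4}$.** Moving $p$ outward to $\tau=0$ gives

$$
s\ge\lambda+F(\theta')+x_r+\log w(u_r,\theta')+\log w(v_r,\theta'),\tag{4.8}
$$

with $\theta'-u_r>\lambda^{-4}$ and $\theta'-v_r>\pi$.

**Type C: both ends belong to $\partial I$.** Moving both outward gives

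$$
s\ge2\lambda+F(\theta_1')+F(\theta_2')+2\log w(\theta_1',\theta_2').\tag{4.9}
$$

The new separation is $\Delta'=\theta_2-\theta_1+|\tau_1|+|\tau_2|$, and it is at least of order $1/\lambda$. Indeed, if $\Delta'<1$, then $|\tau_2|<1$. Stationarity in $u_2$ and (4.2) then give

$$
\frac1{\Delta'}\le\frac1{u_2-u_1}\le\partial_{u_2}\log w=-\partial_{u_2}(\Psi-\log\cos\tau_2)=O(\lambda).
$$

These bounds cover every channel and any number of island components, with no symmetry assumed.

### 4.3 The Page curve

Consider the thermal solution with $q$ frozen regions, $1\le q\le n$. Let each contain a centered interval of half-width $\theta_R<\theta_0$. The case $q=1$ is that of [8,9], and $q=n$ is that of [10]. Define

$$
s_\emptyset=x+\log w(2\theta_R),\qquad x=-\log(\theta_0-\theta_R).
$$

The arcs of any saddle satisfy the following bounds.

- An arc joining two endpoints of $R$ has length at least $2\theta_R$, because $\theta_R<\pi/2$. It contributes at least $2s_\emptyset$.
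- A type A arc contributes at least $E-O(\lambda^{-1})$.
- A type B arc contributes at least $s_\emptyset+N-4\log\lambda$, by (4.8) and $w(\pi)>w(2\theta_R)$. This exceeds $s_\emptyset$ by (iii).
- A type C arc contributes at least $2N-2\log\lambda-O(1)$, which is positive.

Each of the $2q$ endpoints of $R$ therefore costs at least $\min\{s_\emptyset,E\}-O(\lambda^{-1})$.

The empty island attains $2qs_\emptyset$. If $s_\emptyset\ge E$, then $w(2\theta_R)\le\pi e^{\pi k/2}$ and (3.7) give

$$
x\ge N+\kappa-\frac{\pi k}{2}-\log\pi\ge N-O(1)\ge4\log\lambda .
$$

The saddles (4.5) then exist at all $2q$ corners. Joining them across the cells gives $q$ islands with total entropy $2qE+O(\lambda^{-1})$. We conclude that, uniformly over the temperature range of Section 3.3,

$$
\boxed{\,S(R)=2q\min\Big\{x+\log\Big(\frac2k\sinh k\theta_R\Big),\ \frac{3(\phi_0-\bar\phi)}{2cG_N}+\log2\Big\}+O(\lambda^{-1}).\,}\tag{4.10}
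$$

The plateau is independent of both $T$ and $n$. They affect the position of the transition,

$$
x_{\rm Page}=E-\log\Big(\frac2k\sinh k\theta_0\Big)+O(\lambda^{-1}).
$$

The high-temperature saddle of [10] has both island endpoints near the apparent horizon. Its arcs are of type B, so it loses to the empty island. This agrees with the Page temperature obtained there, which in our notation is

$$
T_{\rm ev}+\frac{\pi-2\theta_R}{\pi(\pi+2)} .
$$

That temperature exceeds (3.9), so the crossing occurs only after the area of the apparent horizon has become negative.

### 4.4 Intermediate temperatures

The relation between the two kinds of saddle can be seen explicitly. Take $\mu\to\infty$ at fixed $k$ and fixed $\eta=\mu d$. Write $u=u_r+z/\mu$ and $v=2y$, with $z>0$ and $0<y<\pi/2$. The corner is at $y=0$ and the apparent horizon is at $y=\pi/2$. Using $\theta_0=\frac\pi2-\frac{\pi\kappa}{2\mu}+\dots$, we find

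$$
s=\lambda-\mu-\kappa+(\eta-z+\kappa y)\cot y+\log\frac{2z\sinh ky}{k\eta\sin y}+O(\mu^{-1}).
$$

The extremum conditions are $z=\tan y$ and

$$
\eta=h(y)\equiv\tan y-\kappa y+(\kappa-1)\sin y\cos y+k\coth(ky)\sin^2y .\tag{4.11}
$$

The function $h$ runs from $0$ to $\infty$, with

$$
h'(y)=\sec^2y-\big[k\coth(ky)\sin y-\cos y\big]^2 .
$$

The bracket is nonnegative and increases with $k$. At fixed $\eta$, a saddle with $h'>0$ therefore moves toward the apparent horizon as $T$ grows. This is the trend reported in [10].

However, $h'<0$ wherever $k\coth ky>\tan y+2\cot y$. This occurs precisely above a threshold $k_c$, which satisfies

$$
3+2\sqrt3\le k_c^2\le8 .
$$

The upper bound uses $\coth ky>1$. The lower bound uses $k^2\coth^2ky\le k^2+\csc^2y$.

Below $k_c$, equation (4.11) has a single solution. Above $k_c$, there is a window of $\eta$ with at least three. A branch on the event horizon side is then separated from a branch on the apparent horizon side by a bulge of the kind discussed in [17]. The Page transition (4.10) occurs at exponentially small $\eta$, on the event horizon branch.

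## 5 The de Sitter multiverse

We now allow unequal intervals and a general profile $F$. We assume that the backreaction is strong and that each cell $j$ has a unique nondegenerate smallest throat $\theta_j$. Precisely, for a constant $b>0$,

$$
k^2\ge b\lambda,\qquad F(\theta)-F(\theta_j)\ge b\lambda(\theta-\theta_j)^2\quad\text{on }J_j .\tag{5.1}
$$

This includes the thermal solution with all regions frozen and $T$ a finite fraction of $T_{\rm ev}$. It also includes the deformations of that solution described in Section 3.3. By the formula for $\tilde F'(0)$ in Section 3.2, each apparent horizon lies a distance of order one inside its cell.

### 5.1 Multiple islands

Let $K'=k$, and define the thermal coordinate

$$
\vartheta=\tfrac12\big[K(u)+K(v)\big].
$$

For constant $k$ it equals $k\theta$. Under (5.1), the WKB approximation $w\simeq2[k(z_1)k(z_2)]^{-1/2}\sinh\frac12[K(z_2)-K(z_1)]$ applies. For bounded separations larger than $\lambda^{-4}$ it gives

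$$
\log w(z_1,z_2)=\tfrac12\big[K(z_2)-K(z_1)\big]+O(\log\lambda).\tag{5.2}
$$

For a subset $P\subseteq\partial R$, call a cell *odd* if exactly one endpoint adjacent to it belongs to $P$. Set

$$
\Gamma_P=(\partial R\setminus P)\cup\{\text{apparent horizons of odd cells}\}.\tag{5.3}
$$

This set has an even number of points, so it divides the circle into two alternating families of arcs. Let $\Theta_P$ be the smaller of their two total $\vartheta$-lengths, with $\Theta_P=0$ if $\Gamma_P$ is empty. Note that $\Theta_P=O(\sqrt\lambda)$. We will show that

$$
\boxed{\,S(R)=\min_{P\subseteq\partial R}\Big[\sum_{r\notin P}x_r+\sum_{r\in P}E_r+\sum_{j\ {\rm odd}}N_j+\Theta_P\Big]+O(\log\lambda).\,}\tag{5.4}
$$

**Lower bound.** Take any saddle in any channel. Let $P$ be the set of endpoints of $R$ that lie on type A arcs. By (4.7), these arcs supply $\sum_{r\in P}E_r$.

For the other arcs, use (4.8), (4.9) and (5.2). Each landing point $\theta'$ may be replaced by the apparent horizon of its cell, because (5.1) and $k=O(\sqrt\lambda)$ imply

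$$
F(\theta')-F(\theta_j)-|K(\theta')-K(\theta_j)|\ge-O(1).
$$

The cost of such an arc is then bounded below by the sum of three contributions: its new $\vartheta$-length, $x_r-O(\log\lambda)$ for each endpoint of $R$, and $N_j-O(\log\lambda)$ for each island endpoint.

Each cell contains an even number of island endpoints. The number that do not lie on type A arcs is therefore odd exactly in the odd cells. We keep one term $N_j-O(\log\lambda)$ for each odd cell and discard the rest, which are nonnegative by (iii).

Finally, add the displaced arcs modulo two. The resulting subset of the circle has boundary $\Gamma_P$, so the total length of the arcs is at least $\Theta_P$. This proves the lower bound.

**Existence.** Let $P$ minimize the bracket in (5.4). Removing a point $r$ from $P$ cannot lower the bracket, so

$$
x_r\ge E_r-N_j-O(\sqrt\lambda),
$$

where $j$ is the adjacent cell. By (3.7) and (5.1), the right side is positive and of order $\lambda$. The saddle (4.5) thus exists for every $r\in P$.

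Pair the points of $\Gamma_P$ by the shorter alternating family. Together with the event horizon arcs, this defines a channel.

Consider an arc that ends at one or two apparent horizons. At such a point the Hessian of $\Psi$ is diagonal, with

$$
\partial_\theta^2\Psi=F''\ge2b\lambda,\qquad \partial_\tau^2\Psi=F''+2F=F-\kappa<-\mu .
$$

The null separations of the arc are of order one. The matter gradient is therefore $O(\sqrt\lambda)$, by comparison with the solution for constant $k=\max k$.

The stationarity equations can then be written as a fixed point equation for a continuous map of a ball of radius $O(\lambda^{-1/2})$ into itself. Brouwer's theorem gives a saddle in that ball. The displacement changes $s$ by $O(1)$.

Each cell now contains either no island endpoint or two spacelike separated ones. These define an admissible island. By (4.5) and (5.2), its entropy equals the bracket in (5.4) up to $O(\log\lambda)$, which completes the derivation.

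### 5.2 Locality and the Page temperature

The only nonlocal term in (5.4) is $\Theta_P$. Up to $O(\sqrt\lambda)$, the entropy is thus a sum over cells. Consider a cell with adjacent endpoints $x,x'$ and corner entropies $E,E'$. It contributes

$$
S_j=\min\{x+x',\ \ E+N+x',\ \ x+N+E',\ \ E+E'\}.\tag{5.5}
$$

A side with no interval is included by setting its $x$ to zero, since $N<E,E'$.

The first entry corresponds to no island, and the last to an island joining the two event horizons. In the middle entries, the island runs from one event horizon to the apparent horizon. The second entry dominates when

$$
x>E+N,\qquad x'<E'-N .
$$

For $x'>0$ this phase requires the gap (3.7), which is produced by backreaction. It occurs even for $n=1$, provided the interval is asymmetric.

The locality suggested in [10] therefore holds at leading order for each cell. It does not hold for each endpoint separately, because the two sides of a black hole are coupled in (5.5).

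Now take a symmetric interval in one universe of the thermal solution, with $n\ge2$ and the other universes frozen but unobserved. Then

$$
S(R)=2\min\{x,\ E+N(T)\}+O(\sqrt\lambda).
$$

The two islands stop at the neighboring apparent horizons. They resemble the bounded islands proposed in [11], but here both ends are quantum extremal surfaces.

At fixed $x$ there is a Page transition at $N(T)=x-E$, after which the entropy decreases with temperature. When $\mu$ is negligible in (3.8),

$$
T_{\rm Page}\simeq T_{\rm ev}\sqrt{2-x/\lambda},\qquad \lambda<x<2\lambda .\tag{5.6}
$$

This transition takes place before evaporation ends.

### 5.3 Entanglement between the universes

Equation (5.5) can be rewritten as

$$
S_j=\min\big\{\min(x,E+N)+\min(x',E'+N),\ E+E'\big\}.
$$

Up to $O(\sqrt\lambda)$, the mutual information of intervals in two different universes is then a sum over the cells they share. Each shared cell contributes

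$$
\mathcal I_j=\max\big\{0,\ \min(x-E,N)+\min(x'-E',N)\big\}\le2N .\tag{5.7}
$$

The bound is saturated once $x\ge E+N$ and $x'\ge E'+N$. Universes that share no cell have no mutual information at order $\lambda$.

The thermal term decides what is left as $N$ becomes small. Take the thermal solution with all $n$ regions frozen, and put intervals with $x\ge2E$ in $\nu$ of them. Let $\nu_\partial$ be the number of black holes with exactly one observed side. The minimum in (5.4) is at $P=\partial R$, and so

$$
S(R)=2\nu E+\nu_\partial N(T)+2\pi k\min(\nu,n-\nu)+O(\log\lambda).\tag{5.8}
$$

The third term is a Page curve in the number of observed universes. For $n\ge2$, the mutual information between one universe and all the others is

$$
\mathcal I=4N(T)+4\pi k+O(\log\lambda).\tag{5.9}
$$

When $N$ has dropped to order $\log\lambda$, this is still of order $\sqrt\lambda$. The universes do not approach a product state during the semiclassical evaporation.

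## 6 Discussion

We have minimized the generalized entropy over all islands and channels in a backreacted dS$_2$ multiverse. The answer depends on two horizon entropies. The late-time event horizon entropy $E$ fixes the plateau of the symmetric Page curve. The apparent horizon entropy $N$ fixes the largest leading-order mutual information across a black hole.

This distinction explains how our results differ from [10]. The BKU boundary condition keeps $E$ fixed, so raising the temperature narrows the throat without shrinking the late-time horizon. The process removes the leading correlation between neighboring universes, but it does not drive the entropy of an inflating region to zero.

The derivations have several inputs. We assumed the island formula and the identity-block entropy of a holographic CFT. We also took the Lorentzian multiverse as given, and did not ask whether it dominates a gravitational path integral [9]. The results cover time-symmetric states satisfying (i)–(iii), and (5.4) further requires (5.1). They do not describe the topology change itself.

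Two extensions seem worthwhile. One is to drop time symmetry, which would require a replacement for the slice $\tau=0$ in Section 4.2.3. The other is to treat a general CFT, for which (4.6) becomes an inequality and the entropy no longer splits into arcs.
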